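\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Isotropic subspaces and the extended $\cc\dd$-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murai and Yanagawa showed that every quasi CW-poset has an extended
$\cc\dd$-index, and that this index is non-negative for Cohen--Macaulay
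posets. Their theorem contains Karu's theorem on Gorenstein* posets and
depends on its proof. We prove both by linear algebra in the space of
functions on maximal chains, without sheaves, cellular complexes or canonical
modules. Duality becomes the passage to a dual basis, and the induction step
becomes the reduction of a bilinear form by an isotropic subspace.
\end{abstract}

\maketitle

\section{Introduction}

Stanley \cite{St1} proved that the $\cc\dd$-index of a convex polytope is
non-negative, and conjectured the same for all Gorenstein* posets. Karu
\cite{Ka1} settled the conjecture with sheaves on posets, and Murai and
Yanagawa \cite{MY} extended the result to Cohen--Macaulay regular
CW-complexes. We give a short elementary proof of this extension.

We begin with the definitions. Let $P$ be a finite poset with a least element
$\hat 0$. The chains of $P\setminus\{\hat 0\}$ form the \emph{order complex}
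$\Delta_P$. The rank of $\sigma\ne\hat 0$ is the largest size of such a chain
with top element $\sigma$, the rank of $\hat 0$ is $0$, and the rank $n$ of $P$
is the largest rank of an element. For $S\subset[n]=\{1,\dots,n\}$, an
\emph{$S$-chain} is a chain whose set of ranks is $S$, and $f_S$ counts the
$S$-chains. Let $w_S$ be the word of length $n$ in non-commuting letters
$\aaa,\bb$ that has $\bb$ exactly in the positions in $S$. The
\emph{$\aaa\bb$-index} of $P$ is
\[
\Psi_P=\sum_{S\subset[n]}h_Sw_S,
\qquad\text{where the $h_S$ are defined by}\quad f_S=\sum_{T\subset S}h_T .
\]
The elements $\cc=\aaa+\bb$ and $\dd=\aaa\bb+\bb\aaa$ freely generate a subring
of $\ZZ\langle\aaa,\bb\rangle$. Its elements are the
\emph{$\cc\dd$-polynomials}, and we call one \emph{non-negative} if its
coefficients as a polynomial in $\cc,\dd$ are.

The poset $P$ is \emph{Cohen--Macaulay} over a field if the link of every face
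of $\Delta_P$, the empty face included, has reduced homology only in its top
dimension. It is \emph{Gorenstein*} if in addition all these top homology groups
are one-dimensional. By the universal coefficient theorem, either property over
some field implies the same property over $\RR$, so we may work over $\RR$.
Finally, $P$ is a \emph{quasi CW-poset} if
$\partial\sigma=\{\tau\in P:\tau<\sigma\}$ is Gorenstein* for each
$\sigma\neq\hat 0$. Examples are Gorenstein* posets and face posets of regular
CW-complexes.

\begin{theorem}[{Murai--Yanagawa \cite[Theorem 1.1]{MY}}]\label{main}
The $\aaa\bb$-index of a quasi CW-poset $P$ of rank $n\ge1$ can be written in
exactly one way as
\begin{equation}\label{ext}
\Psi_P=\Phi^\dd\,\dd+\Phi^\aaa\,\aaa+\Phi^\bb\,\bb
\end{equation}
with $\cc\dd$-polynomials $\Phi^\dd,\Phi^\aaa,\Phi^\bb$. These three polynomials
are non-negative when $P$ is Cohen--Macaulay.
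\end{theorem}

The shortest earlier proof that we know combines the version of Karu's argument
given by Ehrenborg and Karu \cite[Section 5]{EK} with the computations in
\cite[Section 5]{MY}. There one defines Cohen--Macaulay sheaves and their duals
through cellular complexes, proves that the dual is again Cohen--Macaulay, and
finds its $\aaa\bb$-index. One then maps the dual of a skeleton onto the
skeleton and shows that the kernel is Cohen--Macaulay. In \cite{MY} the duals
are identified with canonical modules, and the existence of this map is quoted.
Karu has a second sheaf-theoretic proof for complete fans \cite{Ka2}, which does
not cover Gorenstein* posets. The recent combinatorial arguments of
\cite{CGS,GW} require the poset to be $S$-partitionable.

Our proof takes place in one Euclidean space, that of real functions on the
maximal chains of $P$. The Cohen--Macaulay property of $P$ is used once, to
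obtain a basis adapted to $n$ natural subspaces. The duality theory of sheaves
is then replaced by the remark that the dual of an adapted basis is adapted
(Lemma \ref{dual}), and the map of sheaves by a bilinear form
$\sum_x\omega(x)f(x)g(x)$ (Lemma \ref{form}). Apart from linear algebra we use
two textbook facts; see \cite[Chapters 0--II]{St2}.
\begin{itemize}
\item[(F1)] The order complex of a Gorenstein* poset is an orientable
pseudomanifold without boundary. This is spelled out in Section 3.
\item[(F2)] The Stanley--Reisner ring of a Cohen--Macaulay complex is
Cohen--Macaulay (Reisner). A graded Cohen--Macaulay module $M$ is free over the
polynomial ring in any homogeneous system of parameters $\Theta$, and any
homogeneous lift of a basis of $M/\Theta M$ is a free basis.
\end{itemize}

Several ideas are borrowed. The plan of the induction, which is to truncate,
compare generically with the dual, and continue with the difference, is Karu's
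\cite{Ka1,EK}. Pairings given by signed sums over maximal chains, and generic
twists that make them non-degenerate on a subspace, occur in \cite{Ka2}. The
description of the Cohen--Macaulay property by adapted bases is due to Garsia
\cite{Ga}; see also \cite[Section 4]{BM}. The count that gives \eqref{ext} for
posets that are not Cohen--Macaulay is taken from \cite{MY}. Our contribution is
to run the whole induction on subspaces with adapted bases, where no homological
algebra is needed.

Section 2 contains two lemmas on families of subspaces. Section 3 constructs the
bilinear form and carries out the induction, and Section 4 deduces Theorem
\ref{main}. Section 5, which is not needed for Theorem \ref{main}, shows that
the proof also gives the version for squarefree $P$-modules, over any field.

\section{Split systems}

For $F\in\ZZ\langle\aaa,\bb\rangle$, let $\overline F$ be obtained by exchanging
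$\aaa$ and $\bb$. Call $F$ \emph{symmetric} if $\overline F=F$, and put
$\Sigma(F)=F\aaa+\overline F\bb$. Any $\cc\dd$-polynomials $\Phi,\Upsilon$ are
symmetric. Hence
\begin{gather}
\Sigma(\Phi+\Upsilon\bb)=\Phi\cc+\Upsilon\dd,\label{sigma}\\
\Phi+\Upsilon\bb\text{ is symmetric only if }\Upsilon=0.\label{zero}
\end{gather}

\subsection*{Adapted bases}

\begin{definition}
An \emph{$m$-system} is a finite-dimensional vector space $V$ with subspaces
$V_1,\dots,V_m$. It is \emph{split} if it has an \emph{adapted basis}, that is,
a basis $B$ such that $B\cap V_i$ spans $V_i$ for each $i$. The \emph{type} of
$v\in B$ is $t(v)=\{i\in[m]:v\notin V_i\}$, and the \emph{index} of a split
system is the sum of words of length $m$
\[
\Psi_m(V)=\sum_{v\in B}w_{t(v)} .
\]
\end{definition}

For $S\subset[m]$ put $V(S)=\bigcap_{i\notin S}V_i$, with $V([m])=V$. The
vectors $v\in B$ with $t(v)\subset S$ form a basis of $V(S)$, so by
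inclusion--exclusion the index does not depend on $B$. Note that
$\Psi_0(V)=\dim V$.

A subspace $W\subset V$ is a system with the subspaces $W\cap V_i$, and a
quotient of $V$ is a system with the images of the $V_i$. Direct sums are formed
termwise. If $V$ is a split $m$-system and $m\ge1$, then $V$ and $V_m$ are split
$(m-1)$-systems, and the words of $\Psi_m(V)$ that end in $\aaa$ add up to
$\Psi_{m-1}(V_m)\aaa$. Therefore
\begin{equation}\label{sym}
\Psi_m(V)=\Sigma\bigl(\Psi_{m-1}(V_m)\bigr)
\quad\text{if $\Psi_m(V)$ is symmetric.}
\end{equation}

The first lemma is standard; compare \cite[Chapter 1, Section 7]{PP}.

\begin{lemma}\label{summand}
A direct summand of a split system is split.
\end{lemma}

\begin{proof}
For any system $V$, choose $B_S\subset V(S)$ lifting a basis of
$V(S)/\sum_{T\subsetneq S}V(T)$, and put $\delta(V)=\sum_S|B_S|-\dim V$. By
induction on $|S|$, the set $\bigcup_{T\subset S}B_T$ spans $V(S)$. So
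$\delta(V)\ge0$, and if $\delta(V)=0$ then $\bigcup_SB_S$ is an adapted basis.
Conversely, an adapted basis has $|B_S|$ vectors of type $S$, so $\delta(V)=0$
when $V$ is split. The lemma follows because $\delta$ is additive on direct
sums.
\end{proof}

\subsection*{Duality}
When $V$ carries a non-degenerate symmetric bilinear form, $W^\circ$ denotes the
orthogonal space in $V$ of a subspace $W$. We call $W$ \emph{isotropic} if
$W\subset W^\circ$.

\begin{lemma}\label{dual}
Let $m\ge1$, and let $V$ be a split $m$-system with a non-degenerate symmetric
bilinear form such that $V_i^\circ=V_i$ for $i<m$. Put $W=V_m$. Then $W$ and
$W^\circ$ are split $(m-1)$-systems, and their indices $F=\Psi_{m-1}(W)$ and
$G=\Psi_{m-1}(W^\circ)$ have the following properties.
\begin{itemize}
\item[(i)] $\Psi_m(V)=F\aaa+\overline G\bb$, and $G-F$ is symmetric. Hence
\[
\Psi_m(V)=\Sigma(F)+(G-F)\bb .
\]
\item[(ii)] If $W$ is isotropic, then $W^\circ/W$ is a split $(m-1)$-system with
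index $G-F$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ be an adapted basis and $B^*=\{v^*:v\in B\}\subset V$ its dual basis.
For each $i\le m$, the vectors $v^*$ with $v\notin V_i$ form a basis of
$V_i^\circ$. So $B^*$ is adapted to $V_1,\dots,V_{m-1},W^\circ$, and with
respect to $V_1,\dots,V_{m-1}$ the vectors $v$ and $v^*$ have complementary
types. The $v\in W$ form an adapted basis of $W$, and the $v^*$ with $v\notin W$
form one of $W^\circ$. This gives $\Psi_m(V)=F\aaa+\overline G\bb$. Computing
$\Psi_{m-1}(V)$ from $B$ and from $B^*$ gives $F+\overline G=\overline F+G$,
which proves (i).

The projection $\pi:V\to W$ that kills $B\setminus W$ maps each $V_i$ into
itself. If $W\subset W^\circ$, it follows that
$W^\circ=W\oplus(W^\circ\cap\ker\pi)$ as $(m-1)$-systems. The second summand is
isomorphic to $W^\circ/W$, so Lemma \ref{summand} gives (ii).
\end{proof}

\section{Stable subspaces}

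From now on $P$ is a quasi CW-poset of rank $n\ge1$.

\subsection*{Functions on chains}
For $\sigma\in P$ of rank $k\ge1$, let $X_\sigma$ be the set of $[k]$-chains
$x=(x_1<\dots<x_k)$ with $x_k=\sigma$. Fact (F1) for $\partial\sigma$ says the
following.
\begin{itemize}
\item For $x\in X_\sigma$ and $1\le i<k$, exactly one chain $s_ix\ne x$ in
$X_\sigma$ agrees with $x$ outside position $i$. In other words, exactly two
elements lie strictly between $x_{i-1}$ and $x_{i+1}$, where $x_0=\hat0$.
\item The involutions $s_1,\dots,s_{k-1}$ generate a transitive action on
$X_\sigma$.
\item There is an \emph{orientation} of $\sigma$, that is, a function
$\varepsilon:X_\sigma\to\{\pm1\}$ with $\varepsilon(s_ix)=-\varepsilon(x)$ for
all $i<k$.
\end{itemize}
By transitivity, $\pm\varepsilon$ are the only orientations of $\sigma$. If
$\sigma$ covers $\tau\ne\hat0$, an orientation of $\sigma$ restricts to one of
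$\tau$ on the chains through $\tau$. After a change of sign if necessary, we see
that \emph{every orientation of $\tau$ extends to $\sigma$}.

Let $X$ be the set of $[n]$-chains of $P$, and let $E=\RR^X$. The involutions
$s_1,\dots,s_{n-1}$ act on $X$ and hence on $E$. For $i\in[n]$, let $E_i$
consist of the $f\in E$ with $f(x)=f(x')$ whenever $x$ and $x'$ agree outside
position $i$. For $i<n$ this is the fixed space of $s_i$. We regard a subspace
$U\subset E$ as a system with $U_i=U\cap E_i$. The symbol $\perp$ always refers
to the standard inner product $\sum_xf(x)g(x)$ on $E$.

\begin{definition}
Let $0\le m\le n$. A subspace of $E$ is \emph{$m$-stable} if it is preserved by
$s_1,\dots,s_{m-1}$ and by multiplication with every function of
$(x_1,\dots,x_m)$. Every subspace is $0$-stable.
\end{definition}

These operators are self-adjoint, so the $m$-stable subspaces are closed under
$+$, $\cap$ and $\perp$. An $m$-stable subspace is $(m-1)$-stable. The space
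$E_m$ is $(m-1)$-stable, because $s_1,\dots,s_{m-2}$ and functions of
$(x_1,\dots,x_{m-1})$ neither change $x_m$ nor depend on it.

\subsection*{The bilinear form}

\begin{lemma}\label{form}
Let $1\le m\le n$. Every $m$-stable subspace $U$ has a non-degenerate symmetric
bilinear form such that
\begin{itemize}
\item[(i)] $U_i^\circ=U_i$ for $i<m$;
\item[(ii)] $U_m$ is isotropic if $m<n$;
\item[(iii)] $W^\circ$ is $(m-1)$-stable whenever $W\subset U$ is.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega$ be the vector space of all $\omega\in E$ with $s_i\omega=-\omega$
for $i\le\min(m,n-1)$. For $\omega\in\Omega$ put
\[
(f,g)_\omega=\sum_{x\in X}\omega(x)f(x)g(x).
\]
We claim that this form is non-degenerate on $U$ for generic $\omega$. For
$\tau$ of rank $m$, let $U^\tau$ consist of the functions in $U$ supported on
chains through $\tau$. By stability $U=\bigoplus_\tau U^\tau$, and the summands
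are orthogonal for every $\omega$. The Gram determinant on $U^\tau$ is a
polynomial function on $\Omega$. So it suffices to find, for each $\tau$
separately, one $\omega$ whose form is non-degenerate on $U^\tau$.

Fix an orientation $\varepsilon$ of $\tau$. If $m=n$, let $\omega$ be
$\varepsilon$ extended by zero. If $m<n$, extend $\varepsilon$ to an orientation
$\varepsilon_\sigma$ of each $\sigma$ covering $\tau$, and put
\[
\omega(x)=
\begin{cases}
\varepsilon_{x_{m+1}}(x_1,\dots,x_{m+1})&\text{if }x_{m+1}>\tau,\\
0&\text{otherwise.}
\end{cases}
\]
In both cases $\omega\in\Omega$, and $\omega(x)=\varepsilon(x_1,\dots,x_m)$
whenever $x_m=\tau$. So for $0\ne f\in U^\tau$ stability gives
$\omega f\in U^\tau$, and $(f,\omega f)_\omega=\sum_xf(x)^2>0$. This proves the
claim.

Now fix a generic $\omega$. For $i\le\min(m,n-1)$ we have
$(s_if,s_ig)_\omega=-(f,g)_\omega$, so the form vanishes on each of the two
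eigenspaces of $s_i$. This gives (ii). If $i<m$, then $s_i$ preserves $U$, so
$U$ is the direct sum of $U_i$ and another isotropic subspace. Both must have
dimension $\frac12\dim U$, which gives (i). For (iii), note that $\omega W$ is
$(m-1)$-stable, since multiplication by $\omega$ commutes with multiplication by
functions and anticommutes with $s_1,\dots,s_{m-2}$. Hence so is
$W^\circ=U\cap(\omega W)^\perp$.
\end{proof}

\subsection*{The induction}

\begin{proposition}\label{induction}
Let $0\le m<n$, and let $U$ be an $m$-stable subspace that is split as an
$m$-system. Then $\Psi_m(U)=\Phi+\Upsilon\bb$ for some non-negative
$\cc\dd$-polynomials $\Phi$ and $\Upsilon$.
\end{proposition}

\begin{proof}
We argue by induction on $m$, starting from $\Psi_0(U)=\dim U$. Let $m\ge1$,
give $U$ the form of Lemma \ref{form}, and put $W=U_m$. Then
$W\subset W^\circ$, and both spaces are $(m-1)$-stable. By Lemma \ref{dual}, $W$
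and $W^\circ/W$ are split $(m-1)$-systems, the index $\Upsilon$ of $W^\circ/W$
is symmetric, and
\[
\Psi_m(U)=\Sigma\bigl(\Psi_{m-1}(W)\bigr)+\Upsilon\bb .
\]
The first term is a non-negative $\cc\dd$-polynomial, by the induction
hypothesis for $W$ and \eqref{sigma}. It remains to show the same for
$\Upsilon$. If $m=1$, then $\Upsilon=\dim W^\circ/W$. Assume $m\ge2$.

The space $N=W^\circ\cap W^\perp$ is an $(m-1)$-stable complement of $W$ in
$W^\circ$. Under the isomorphism $N\cong W^\circ/W$, the $i$th subspace of
$W^\circ/W$ corresponds to $N\cap(E_i+W)$. For $i\le m-2$ this is just
$N\cap E_i$. Indeed, if $f=e+w$ with $f\in N$, $e\in E_i$ and $w\in W$, then
\[
s_if-f=s_iw-w\in N\cap W=0 .
\]
Consider the last subspace, $L=N\cap(E_{m-1}+W)$. It is $(m-2)$-stable because
$N$, $E_{m-1}$ and $W$ are. Since $W^\circ/W$ is split, $L$ with its subspaces
$L\cap E_i$ is a split $(m-2)$-system, and
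$\Upsilon=\Sigma(\Psi_{m-2}(L))$ by \eqref{sym}. The induction hypothesis for
$L$ and \eqref{sigma} finish the proof.
\end{proof}

\begin{example}
Let $P$ be the face poset of a connected loopless graph with $v\ge2$ vertices.
Take $m=1$ and $U=E_2$, the space of functions on the vertices. An element
$\omega\in\Omega$ is a real combination of oriented edges, and its form on $U$
is diagonal, with the coefficients of the boundary of $\omega$ as entries.
Generically these are non-zero. They always add up to zero, so the line $W$ of
constant functions is isotropic. Thus $\dim W^\circ/W=v-2$ and
$\Psi_1(U)=\cc+(v-2)\bb$.
\end{example}

\section{The extended $\cc\dd$-index}

In the top rank the last subspace need not be isotropic. We apply Proposition
\ref{induction} both to it and to its orthogonal space.

\begin{proposition}\label{top}
Let $U$ be an $(n-1)$-stable subspace such that the $n$-system
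$(E;E_1,\dots,E_{n-1},U)$ is split. Then the index of this system is
$\Phi^\dd\dd+\Phi^\aaa\aaa+\Phi^\bb\bb$ for some non-negative
$\cc\dd$-polynomials $\Phi^\dd,\Phi^\aaa,\Phi^\bb$.
\end{proposition}

\begin{proof}
Give $E$ the form of Lemma \ref{form} with $m=n$. By that lemma and Lemma
\ref{dual}, $U$ and $U^\circ$ are $(n-1)$-stable split $(n-1)$-systems. By
Proposition \ref{induction} their indices are $F=\Phi+\Upsilon\bb$ and
$G=\Phi'+\Upsilon'\bb$, with four non-negative $\cc\dd$-polynomials. Now use
Lemma \ref{dual}(i). As $G-F$ is symmetric, \eqref{zero} gives
$\Upsilon'=\Upsilon$. So the index of the system is
\[
F\aaa+\overline G\bb=(\Phi+\Upsilon\bb)\aaa+(\Phi'+\Upsilon\aaa)\bb
=\Upsilon\dd+\Phi\aaa+\Phi'\bb .\qedhere
\]
\end{proof}

\begin{lemma}[Garsia \cite{Ga}]\label{garsia}
If $P$ is Cohen--Macaulay, then $(E;E_1,\dots,E_n)$ is split and its index is
$\Psi_P$.
\end{lemma}

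\begin{proof}
Let $A$ be the Stanley--Reisner ring of $\Delta_P$, the quotient of
$\RR[y_\sigma:\sigma\ne\hat0]$ by the products $y_\sigma y_\tau$ with
$\sigma,\tau$ incomparable. Grade it by $\NN^n$, with
$\deg y_\sigma=\ee_{\rank\sigma}$, and write $A[S]$ for the component of degree
$\ee_S=\sum_{i\in S}\ee_i$. The monomials of the $S$-chains form a basis of
$A[S]$, so $\dim A[S]=f_S$. Put $\theta_i=\sum_{\rank\sigma=i}y_\sigma$ and
$I=[n]$. Multiplication by $\theta_i$ sends an $(I\setminus\{i\})$-chain to the
sum of the $I$-chains containing it. So we may identify
\[
E=A[I],\qquad E_i=\theta_i\,A[I\setminus\{i\}].
\]

The ring $A$ has dimension $n$, and
$y_\sigma^2=y_\sigma\theta_{\rank\sigma}$. Hence the $\theta_i$ form a system of
parameters, and by (F2) $A$ has an $\NN^n$-homogeneous basis over
$\RR[\theta_1,\dots,\theta_n]$. Let $H_T$ be the set of its elements of degree
$\ee_T$. Then $A[S]$ has the basis
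\[
\Bigl\{\eta\prod_{i\in S\setminus T}\theta_i\ :\ T\subset S,\ \eta\in H_T\Bigr\}.
\]
Counting gives $|H_T|=h_T$. Comparing $S=I$ with $S=I\setminus\{i\}$ shows that
this basis of $E$ is adapted, and that the vectors coming from $H_T$ have type
$T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Uniqueness.} Suppose that $\Phi^\dd\dd+\Phi^\aaa\aaa+\Phi^\bb\bb=0$. The
words ending in $\aaa$ give $\Phi^\aaa+\Phi^\dd\bb=0$. So $\Phi^\dd=0$ by
\eqref{zero}, and then $\Phi^\aaa=\Phi^\bb=0$.

\emph{The Cohen--Macaulay case.} Lemma \ref{garsia} and Proposition \ref{top}
with $U=E_n$ give an expression \eqref{ext} with non-negative
$\Phi^\dd,\Phi^\aaa,\Phi^\bb$.

\emph{Existence in general.} For $\sigma\ne\hat0$, the quasi CW-poset
$\partial\sigma\cup\{\sigma\}$ is Cohen--Macaulay, because its order complex is
a cone over $\Delta_{\partial\sigma}$. Its $\aaa\bb$-index is
$\Psi_{\partial\sigma}\aaa$. No word here ends in $\bb$, so the non-negative
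expression just obtained has $\Phi^\dd=\Phi^\bb=0$. Thus
$\Psi_{\partial\sigma}$ is a non-negative $\cc\dd$-polynomial. (Every
Gorenstein* poset has the form $\partial\sigma$, as one sees by adjoining a top
element, so this is Karu's theorem.)

The rest follows \cite{MY}. By the definition of the $h_S$, the polynomial
$\Psi_P$ arises from $\sum_Sf_Sw_S$ by substituting $\aaa-\bb$ for $\aaa$.
Sorting chains by their top element gives
\begin{equation}\label{count}
\Psi_P=(\aaa-\bb)^n+\sum_{\sigma\ne\hat0}
\Psi_{\partial\sigma}\,\bb\,(\aaa-\bb)^{n-\rank\sigma}.
\end{equation}
The polynomials $\Phi+\Upsilon\bb$, with $\cc\dd$-polynomials $\Phi$ and
$\Upsilon$, form an additive group that contains $1$ and each
$\Psi_{\partial\sigma}\bb$. It is closed under right multiplication by
$\aaa-\bb$, because $\aaa-\bb=\cc-2\bb$ and $\bb(\aaa-\bb)=\dd-\cc\bb$. Hence
$\Psi_P=\Phi+\Upsilon\bb$. Since $n\ge1$, the polynomial $\Phi$ has no constant
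term, say $\Phi=\Phi_1\cc+\Phi_2\dd$. Then
$\Psi_P=\Phi_2\dd+\Phi_1\aaa+(\Phi_1+\Upsilon)\bb$.
\end{proof}

\section{Concluding remarks}

\subsection*{On other fields}
Proposition \ref{top} remains true for $E=K^X$ with $K$ any infinite field.
Section 2 is valid over every field, and Section 3 uses the field $\RR$ in three
places. To adjust them, let $m\ge1$, and for $\tau$ of rank $m$ let $Y_\tau$ be
the set of chains $x_{m+1}<\dots<x_n$ above $\tau$. Then
$E=\bigoplus_\tau K^{X_\tau}\otimes K^{Y_\tau}$, and the $m$-stable subspaces
are exactly those of the form
\[
U=\bigoplus_\tau K^{X_\tau}\otimes Z_\tau,\qquad Z_\tau\subset K^{Y_\tau}.
\]
Indeed, stability under multiplication splits $U$ into one subspace of
$K^{Y_\tau}$ for each chain in $X_\tau$. By transitivity, stability under
$s_1,\dots,s_{m-1}$ says that this subspace depends only on $\tau$. The three
adjustments are as follows.
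\begin{itemize}
\item \emph{Non-degeneracy on $U^\tau$ in Lemma \ref{form}.} Choose
$J\subset Y_\tau$ such that the restriction $Z_\tau\to K^J$ is bijective.
Multiply the function $\omega$ constructed there by the indicator function of
the condition $(x_{m+1},\dots,x_n)\in J$. The product lies in $\Omega$, and its
form on $U^\tau\cong K^{X_\tau\times J}$ is diagonal with entries $\pm1$.
\item \emph{Parts \textup{(i)} and \textup{(ii)} of Lemma \ref{form}.} For
$i\le\min(m,n-1)$ the form vanishes on $E_i$, because the terms of $x$ and
$s_ix$ cancel. For $i<m$ we have $\dim U_i=\frac12\dim U$, because $s_i$ has no
fixed point in $X_\tau$.
\item \emph{The complement $N$ in Proposition \ref{induction}.} Describe
$W\subset W^\circ$ as above, with $m-1$ in place of $m$, and choose a complement
in the second tensor factor for each $\tau$.
\end{itemize}

\subsection*{On squarefree $P$-modules}
Murai and Yanagawa deduce Theorem \ref{main} from a statement about modules
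\cite[Section 5]{MY}, which also follows from Proposition \ref{top}. Let $K$ be
a field. A \emph{squarefree $P$-module} is a finitely generated
$\NN^{P\setminus\{\hat0\}}$-graded module $M$ over
$K[y_\sigma:\sigma\ne\hat0]$ with two properties. First, $M_\uu=0$ unless
$\supp\uu$ is a chain. Second, $y_\tau:M_\uu\to M_{\uu+\ee_\tau}$ is bijective
whenever $\supp(\uu+\ee_\tau)$ is a chain and $\tau\le\max\supp\uu$.

Write $M_\sigma=M_{\ee_\sigma}$ and $M_{\hat0}=M_{\mathbf 0}$, and set
$\max\emptyset=\hat0$. Then $M_\uu\cong M_{\max\supp\uu}$ when $\supp\uu$ is a
chain, so $M$ has Krull dimension $r=\max\{\rank\sigma:M_\sigma\ne0\}$. For
$S\subset[r]$, let $M[S]$ be the sum of the components of $M$ whose degree is
the indicator vector of an $S$-chain. The polynomial $\Psi_M$ of degree $r$ is
defined like $\Psi_P$, from the numbers $f_S=\dim M[S]$.

\begin{theorem}
Let $M$ be a squarefree $P$-module of dimension $r\ge1$ over any field. Then
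$\Psi_M$ has a unique expression of the form \eqref{ext}. If $M$ is
Cohen--Macaulay, the three $\cc\dd$-polynomials in it are non-negative.
\end{theorem}

\begin{proof}
Uniqueness and existence are proved as before. In \eqref{count}, replace $n$ by
$r$, weight the first term by $\dim M_{\hat0}$, and weight the term of $\sigma$
by $\dim M_\sigma$.

Let $M$ be Cohen--Macaulay. After extending scalars, $K$ is infinite. The module
$M$ is killed by $y_\sigma$ if $\rank\sigma>r$, and by
$y_\sigma^2-y_\sigma\theta_{\rank\sigma}$ for all $\sigma$. So
$\theta_1,\dots,\theta_r$ is a system of parameters. Put $I=[r]$. The proof of
Lemma \ref{garsia} shows that $V=M[I]$, with the subspaces
$V_i=\theta_iM[I\setminus\{i\}]$, is a split system with index $\Psi_M$.

Each element of $V$ is uniquely a sum $\sum_xy_{x_1}\cdots y_{x_{r-1}}f(x)$ over
the $I$-chains $x$, with $f(x)\in M_{x_r}$. Form a quasi CW-poset $Q$ of rank
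$r$ from $P$ by deleting the elements of rank greater than $r$, and replacing
each $\sigma$ of rank $r$ by one copy for each vector in a basis of $M_\sigma$.
Taking coordinates of $f(x)$ identifies $V$ with the space $E$ of $Q$, and $V_i$
with $E_i$ for $i<r$. If $r\ge2$, then $V_r$ consists of the functions
\[
f(x)=\mu_{x_{r-1},x_r}\bigl(g(x_1,\dots,x_{r-1})\bigr),
\qquad g(x_1,\dots,x_{r-1})\in M_{x_{r-1}}\text{ arbitrary},
\]
where $\mu_{\tau,\sigma}:M_\tau\to M_\sigma$ is defined by
$y_\tau\,\mu_{\tau,\sigma}(v)=y_\sigma v$. The involutions $s_1,\dots,s_{r-2}$
and multiplication by functions of $(x_1,\dots,x_{r-1})$ only replace $g$ by
another such function. So $V_r$ is $(r-1)$-stable, which is also true for $r=1$.
Now apply Proposition \ref{top} to $Q$ and $U=V_r$.
\end{proof}

\end{document}
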